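\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dR}{\mathbf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}

\title[Fano hosts for Brill--Noether varieties]
{Fano hosts for Brill--Noether varieties of pencils and nets
via rank three coherent systems}
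\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Bondal's Fano visitor problem for the varieties of pencils and
of nets on a general curve, in every genus and every degree. The host is
a flip of a $\PP^2$-bundle over a moduli space of rank three coherent
systems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fano visitor problem}
A smooth complex projective variety $X$ is a \emph{Fano visitor} if
there is a fully faithful functor $D^b(X)\hookrightarrow D^b(Y)$ for some
smooth Fano variety $Y$, which is then called a \emph{Fano host} of $X$.
Bondal asked whether every $X$ is a Fano visitor (see~\cite{KKLL}).

Let $C$ be a smooth projective curve of genus $g\ge2$. We study this
question for the Brill--Noether varieties
\[
G^r_d(C)=\{(L,V): L\in\Pic^d(C),\ V\subset H^0(L),\ \dim V=r+1\}.
\]
We call $C$ a \emph{Petri curve} if the multiplication map
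\begin{equation}\label{petri}
H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\to H^0(\omega_C)
\end{equation}
is injective for every line bundle $L$. A general curve is a Petri
curve~\cite{Gie}. For a Petri curve, each non-empty $G^r_d(C)$ is smooth
of dimension $g-(r+1)(g-d+r)$, see~\cite[Chapter~IV]{ACGH}. We prove:

\begin{thm}\emph{(Theorem~\ref{thm:final})}\label{thm:intro}
Let $C$ be a Petri curve and $r\in\{1,2\}$. Then every non-empty
$G^r_d(C)$ is a Fano visitor. It has a Fano host of dimension $3m-g-6$
for any integer $m$ satisfying
\[
m\ge 9g,\quad m>3d,\quad m\equiv1 \ (\mathrm{mod}\ 3),\quad
m\not\equiv d\ (\mathrm{mod}\ 2).
\]
\end{thm}

Bondal's question has a positive answer for complete intersections in
projective space~\cite{KKLL}, for curves~\cite{Nar,FK} and for general
Enriques surfaces (see~\cite{Tufo}). Further cases, some with orbifold
hosts, are given in~\cite{KL}. The closest result to
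Theorem~\ref{thm:intro} concerns $r=0$. Tevelev--Torres~\cite{TT} used
Thaddeus' stable pairs~\cite{Th1} to show that
$G^0_d(C)=\Sym^d(C)$, for $d\le g-1$, is hosted by the moduli space of
stable rank two bundles with fixed odd determinant. For $r\ge 1$, Toda's
Quot formula~\cite[Theorem~1.1, Corollary~1.6]{Toda} gives, among other
things, fully faithful functors
\begin{equation}\label{quot}
D^b(G^r_{g-1-\delta}(C))\hookrightarrow D^b(G^r_{g-1+\delta}(C)),
\qquad \delta\ge0.
\end{equation}
The varieties on the right map non-trivially to the Jacobian when they
have positive dimension, so they are not Fano hosts.

\begin{rmk}
We do not answer Bondal's question in general, nor for $r\ge3$. The
restriction on $r$ comes from Proposition~\ref{prop:unob}, whose proof
uses that our coherent systems have only three sections.
\end{rmk}

The proof has three steps. First, we show that coherent systems of rank
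three with three sections on a Petri curve are unobstructed, for all
stability parameters up to slightly beyond the anticanonical one. Bundles
over $G^1_d(C)$ and $G^2_d(C)$ occur as centers of the wall-crossings.
Second, we show that the derived category grows at each wall before the
anticanonical parameter. Some walls are not standard flips, and we handle
them with the magic windows of~\cite{HLS}, in the way Koseki--Toda~\cite{KT}
did for Thaddeus pairs. Finally, the anticanonical parameter itself lies
on a wall when $G^1_{g-1}(C)\neq\emptyset$, so the moduli spaces next to
it are only weak Fano. We obtain a Fano variety by a variant of Thaddeus'
master space~\cite{Th2}, which joins two chambers lying on opposite sides
of this parameter.

\subsection{Applications}
In small genus, pencils and nets are the only cases that were missing.

\begin{cor}
Let $C$ be a Petri curve of genus $g\le17$, and let $d\le g-1$. Then
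every $G^r_d(C)$ of positive dimension, $r\ge0$, is a Fano visitor.
\end{cor}

\begin{proof}
The case $r=0$ is~\cite{TT}, and the cases $r=1,2$ are
Theorem~\ref{thm:intro}. For $r\ge3$ the dimension is at most $g-16$.
So $G^r_d(C)$ is a connected curve, and~\cite{TT,KKLL} apply.
\end{proof}

\subsection{Notation and convention}
We work over $\CC$, and $D^b(-)$ is the bounded derived category of
coherent sheaves. Projective bundles parametrize lines. Divisor classes
are written additively, and we omit their pull-backs from the notation.

Let $X$ be a smooth projective variety and $F\subset X$ a projective
bundle with fiber $\PP^{p-1}$ over a smooth variety $Z$, whose normal
bundle restricts to $\cO(-1)^{\oplus q}$ on the fibers. If $X'$ is obtained
by blowing up $F$ and blowing down the other ruling of the exceptional
divisor, we call $X\dashrightarrow X'$ a \emph{standard flip of type
$(p,q)$ with center $Z$}. If $p<q$, then by~\cite{BO}
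and~\cite[Theorem~A]{BFR} there are fully faithful functors
\begin{equation}\label{standard}
D^b(X)\hookrightarrow D^b(X'),\qquad D^b(Z)\hookrightarrow D^b(X').
\end{equation}

\section{Proof of Theorem~\ref{thm:intro}}

Throughout, $C$ is a Petri curve of genus $g\ge2$. We fix $m\ge9g$ with
$m\equiv1\pmod3$ and put
\[
h=m+3-3g.
\]
Thus $h\equiv1\pmod 3$ and $h>m/2+1$.

\subsection{Moduli spaces of coherent systems}
A coherent system $A=(E,V)$ consists of a vector bundle $E$ on $C$ and a
subspace $V\subset H^0(E)$. Its type is
$(n,e,k)=(\rank E,\deg E,\dim V)$. For two coherent systems,
by~\cite{He} and~\cite[Section~3]{BGMN} we have
\begin{gather}
\chi(A,A'):=\sum_{i=0}^2(-1)^i\dim\Ext^i(A,A')
=\chi(E,E')+kk'-k\chi(E'),\label{euler}\\
\Ext^2(A,A')^\vee=\Hom(E',N\otimes\omega_C),\qquad
N:=\ker(V\otimes\cO_C\to E).\label{ext2}
\end{gather}
The deformations of $A$ have tangent space $\Ext^1(A,A)$ and obstructions
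in $\Ext^2(A,A)$.

For a real number $t>0$ we put
\[
\theta_t(n,e,k)=3e-mn+t(k-n).
\]
A system of type $v=(3,m,3)$ is \emph{$t$-semistable} if $\theta_t\le0$ on
all its subsystems, and \emph{$t$-stable} if the inequality is strict for
non-zero proper subsystems. This is the usual $\alpha$-stability for
$\alpha=t/3$. From (\ref{euler}) we get, for any $A$ of type $(n,e,k)$,
\begin{equation}\label{skew}
\chi(A,v)-\chi(v,A)=(2n-k)h-3\chi(E)=-\theta_h(A).
\end{equation}

\begin{prop}\label{prop:unob}
If $0<t<h+3$ and $A=(E,V)$ is $t$-semistable of type $v$, then
$\Ext^2(A,A)=0$.
\end{prop}

\begin{proof}
Otherwise, by (\ref{ext2}) there is a non-zero map
$E\to N\otimes\omega_C$. Let $Q$ be its image, $q=\rank Q$, and let $k$ be
the rank of $V\to H^0(Q)$. Since $Q\subset V\otimes\omega_C$, we have
$\deg Q\le q(2g-2)$. Since $\theta_t\ge0$ on quotients of $A$, we obtain
\[
t(k-q)\ge q(m-6g+6).
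\]
We have $t<m-3g+6<2(m-6g+6)$ because $m\ge9g$. Hence $k-q>q/2$. As
$k\le3$, this forces $q=1$ and $k\ge2$. So $Q$ is a line bundle, and
$V_0:=\ker(V\to H^0(Q))$ has dimension at most one.

The inclusion $Q\subset V\otimes\omega_C$ is a non-zero tensor
$\tau\in V\otimes H^0(\omega_C\otimes Q^{-1})$. Since it factors through
$N\otimes\omega_C$, the composition
\begin{equation}\label{comp}
Q\xrightarrow{\ \tau\ }V\otimes\omega_C\to E\otimes\omega_C
\end{equation}
is zero. Composing further with $E\to Q$, we see that the image of $\tau$
in $H^0(Q)\otimes H^0(\omega_C\otimes Q^{-1})$ lies in the kernel of
(\ref{petri}), and so vanishes. Therefore $\tau$ factors through
$V_0\otimes\omega_C$. But $V_0\otimes\cO_C\to E$ is injective, as
$\dim V_0\le1$. Then (\ref{comp}) is non-zero, a contradiction.
\end{proof}

The systems of type $v$ which are $t$-semistable for some $0<t<h+3$ thus
form a smooth stack of finite type. By generic smoothness, we can fix
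$\Lambda\in\Pic^m(C)$ over which the determinant morphism from this stack
is smooth. From now on $0<t<h+3$. Let $\cM_t$ be the stack of
$t$-semistable systems of type $v$ and determinant $\Lambda$, rigidified
by the scalar automorphisms. It is smooth. By the GIT construction
in~\cite{KN}, it has a projective good moduli space
\[
\cM_t\to M_t,
\]
whose points correspond to polystable systems. Since $\gcd(3,m)=1$, there
is a universal system $(\cE,\cV)$, with $\cE$ on $C\times\cM_t$ and $\cV$
on $\cM_t$. We fix $x\in C$, write $\cE_x=\cE|_{\{x\}\times\cM_t}$, and put
\[
D=\det\cE_x\otimes(\det\cV)^{-1}.
\]

We call $t$ a \emph{wall} if $\cM_t$ contains a strictly semistable
system. If $t$ is not a wall, then $\cM_t=M_t$ is smooth and projective.
We write $t\pm$ for parameters slightly above and below $t$. For small $t$,
a system is stable exactly when its bundle is stable, and such a bundle
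has $H^1=0$. So $M_{0+}$ is a $\mathrm{Gr}(3,h)$-bundle over the moduli
space $SU_C(3,\Lambda)$ of stable bundles with determinant $\Lambda$. The
latter is a Fano variety of Picard number one~\cite{DN}. In particular
\begin{equation}\label{dim}
\dim M_{0+}=8(g-1)+3(h-3)=3m-g-8.
\end{equation}

\subsection{Local structure at a wall}

\begin{lem}\label{lem:walls}
Let $A$ be a $t$-polystable system of type $v$ which is not stable. Then
$A=A_0\oplus B$ with $A_0$ stable, and one of the following holds.
\begin{enumerate}
\item $A_0$ has type $(1,e,2)$, $B$ is stable of type $(2,m-e,1)$, and
$t=m-3e$.
\item $A_0$ has type $(2,m-e,3)$, $B$ has type $(1,e,0)$, and $t=3e-m$.
\item $A_0$ has type $(1,e,3)$, $B$ is a polystable bundle of type
$(2,m-e,0)$, and $t=(m-3e)/2$.
\end{enumerate}
The only possible walls in $[h-1,h+3)$ are $t=h$, where only (1) with
$e=g-1$ can occur, and $t=h+1$, where only (2) can occur.
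\end{lem}

\begin{proof}
Some stable summand has type $(1,e,k)$, and it satisfies
$3e-m+t(k-1)=0$. Since $3\nmid m$, we have $k\ne1$. If there are two
stable summands, we get (1), (2) or (3) according as $k=2$, $0$ or $3$. If
there are three, their numbers of sections are different from $1$ and add
up to $3$, so we are in case (3). For the last claim, note that
$t\equiv1\pmod 3$ in case (1), $t\equiv2\pmod3$ in case (2), and
$t<m/2<h-1$ in case (3).
\end{proof}

Write $B=\bigoplus_iB_i\otimes W_i$, where the $B_i$ are pairwise
non-isomorphic stable systems and the $W_i$ are vector spaces. All the
$B_i$ have the same type $(n_B,e_B,k_B)$, and $n_B>k_B$. By
Proposition~\ref{prop:unob}, the numbers
\begin{align*}
a&:=\dim\Ext^1(A_0,B_i)=-\chi(A_0,B_i),\\
b&:=\dim\Ext^1(B_i,A_0)=-\chi(B_i,A_0)
\end{align*}
do not depend on $i$. By (\ref{skew}) and $\theta_t(B_i)=0$,
\begin{equation}\label{ab}
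a-b=(h-t)(n_B-k_B).
\end{equation}
By (\ref{euler}), we have $b=t+e+g-3$ in case (1), where $e\ge2$. In the
other two cases $b=n_B(t+(g-1)\rank A_0)$. Moreover $\dim W_i=2$ occurs
only if $t$ is an integer congruent to $2$ modulo $3$. So in all cases,
including $t=h+1$,
\begin{equation}\label{small}
a,\ b\ \ge\ \dim W_i+1.
\end{equation}

The stabilizer of $A$ in $\cM_t$ is $G=\Aut(A)/\CC^*=\prod_i\GL(W_i)$. It
acts on the fiber of $D$ by the character $\prod_i(\det W_i)^{n_B-k_B}$.
The tangent space of $\cM_t$ at $A$ is the kernel of the trace map
$\Ext^1(A,A)\to H^1(\cO_C)$. As a representation of $G$, it has the form
\begin{equation}\label{tangent}
T=T_0\oplus\bigoplus_iW_i^{\oplus a}\oplus\bigoplus_i(W_i^\vee)^{\oplus b}.
\end{equation}
Here $T_0$ is self-dual, because $\Ext^1(B_i,B_j)$ and $\Ext^1(B_j,B_i)$
have the same dimension.

By Luna's slice theorem~\cite{Luna}, there is an affine \'etale
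neighborhood $U$ of $A\in M_t$, with an \'etale map $U\to T/\!\!/G$, such
that
\begin{equation}\label{slice}
\cM_t\times_{M_t}U\cong[T/G]\times_{T/\!\!/G}U.
\end{equation}
After shrinking $U$, any given vector bundle on (\ref{slice}) is the one
associated with its fiber at $A$. By the Hilbert--Mumford criterion, the
open subsets $M_{t\pm}\subset\cM_t$ correspond to the semistable loci
$T^\pm\subset T$ for the characters $D^{\pm1}$. We regard points of $T$ as
representations of the Ext-quiver of $A$, with the space $\CC$ at the vertex
$A_0$ and $W_i$ at the vertex $B_i$. King's criterion~\cite{King} gives:
\begin{itemize}
\item $T^+$ consists of the representations generated by $\CC$;
\item $T^-$ consists of the representations having no non-zero
subrepresentation contained in $\bigoplus_iW_i$.
\end{itemize}
In particular, membership in $T^-$ does not depend on the components in
$\bigoplus_i W_i^{\oplus a}$.

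\begin{lem}\label{lem:flip}
At each wall $t$, the spaces $M_{t-}$ and $M_{t+}$ are isomorphic outside
subsets of codimension at least two. If $B$ is stable for every non-stable
polystable $A\in M_t$, and only one of the cases of
Lemma~\ref{lem:walls} occurs, then $M_{t-}\dashrightarrow M_{t+}$ is a
standard flip of type $(b,a)$. Its center $Z_t$ is the smooth projective
moduli space of pairs of stable systems $(A_0,B)$ whose determinants have
product $\Lambda$.
\end{lem}

\begin{proof}
A point of $T$ lies in $T^+$ if all the maps $\CC^a\to W_i$ are
surjective, and in $T^-$ if all the maps $W_i\to\CC^b$ are injective. So
the first claim follows from (\ref{small}). In the second claim $G=\CC^*$
acts on $T$ with weights $0,\pm1$, and $Z_t$ corresponds to $T^G$. This is
the local model of a standard flip (see~\cite{Th2}). The exceptional loci
are the bundles $\PP(\Ext^1(B,A_0))\subset M_{t-}$ and
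$\PP(\Ext^1(A_0,B))\subset M_{t+}$ over $Z_t$. They are projectivizations of
vector bundles, since the types of $A_0$ and $B$ are primitive.
\end{proof}

Hence, for $t$ not a wall, $M_t$ is a rationally connected variety of
Picard number two and of dimension (\ref{dim}).

\subsection{Window subcategories}
The proof of the next proposition follows the method of~\cite{KT}. It
uses two results.

\smallskip
\noindent(W1)~\cite[Theorem~2.10]{HL} Consider a smooth quotient stack
with a Kempf--Ness stratification. For each stratum, let $\lambda$ be its
one parameter subgroup, and choose a half-open interval whose length is
the $\lambda$-weight of the determinant of the conormal bundle. Then
restriction to the semistable locus is fully faithful on the complexes
whose $\lambda$-weights along the centers of the strata lie in these
intervals.

\smallskip
\noindent(W2)~\cite[Theorem~1.2]{HLS} Let $T'$ be a self-dual
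representation of a connected reductive group $G$, with a generic
character whose semistable locus has finite stabilizers. Let
$\eta_\lambda$ be the sum of the positive $\lambda$-weights of $T'$ minus
that of $\mathfrak g$. Put
$\nabla=\{\chi:|\langle\lambda,\chi\rangle|\le\eta_\lambda/2
\text{ for all }\lambda\}$. Let $\delta$ be a Weyl-invariant real weight
such that the boundary of $\delta+\nabla$ contains no lattice point. Then
the vector bundles associated with representations with weights in
$\delta+\nabla$ generate the derived category of the semistable quotient.

\begin{prop}\label{prop:window}
For each wall $t\le h$, there is a fully faithful functor
\[
D^b(M_{t-})\hookrightarrow D^b(M_{t+}).
\]
\end{prop}

\begin{proof}
Let $A\in\cM_t$ be polystable and not stable. A one parameter subgroup
$\lambda$ of $G$ gives a grading $A=\bigoplus_wA^w$. We put
\[
\eta_\lambda=\sum_{w<w'}(w'-w)\,
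\min\{-\chi(A^w,A^{w'}),\,-\chi(A^{w'},A^w)\}.
\]
This depends only on the types of the $A^w$. By (\ref{ab}) we have
$a\ge b$. Let $T'$ be the self-dual quotient of $T$ obtained by replacing
$a$ with $b$ in (\ref{tangent}). Then $\eta_\lambda$ is the sum of the
positive $\lambda$-weights of $T'$ minus that of $\mathfrak g$, as in (W2).

Fix an irrational number $\epsilon$. Let $\cW\subset D^b(\cM_t)$ consist
of the complexes $F$ such that, for all $A$ and $\lambda$ as above, the
$\lambda$-weights of the derived fiber of $F$ at $A$ lie in
\begin{equation}\label{interval}
\epsilon\wt_\lambda(D|_A)+[-\eta_\lambda/2,\ \eta_\lambda/2].
\end{equation}
The same condition defines a thick subcategory $\cW_U$ for every \'etale
$U\to M_t$. We claim that the restriction $\cW\to D^b(M_{t+})$ is fully
faithful and that $\cW\to D^b(M_{t-})$ is an equivalence. This implies the
proposition. The dg-categories of perfect complexes satisfy \'etale descent,
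and (\ref{interval}) is a pointwise condition. So it suffices to prove the
claim over an affine $U$ as in (\ref{slice}).

We may assume that $\cE_x$, $\cV$ and the bundle with fibers $H^0(E(lx))$,
for a fixed $l\gg0$, come from representations of $G$. Then at every point of
the slice fixed by a one parameter subgroup $\lambda$ of $G$, the types of
the graded pieces depend only on $\lambda$. So does the interval
(\ref{interval}).

Consider a Kempf--Ness stratum of the slice for $D$ or $D^{-1}$, with one
parameter subgroup $\lambda$. The $\lambda$-weight of the determinant of its
conormal bundle is at least $\eta_\lambda$, because $T'$ is a self-dual
summand of $T$. Each point of its center specializes, within the
$\lambda$-fixed locus, to a polystable system. By semicontinuity, the
weights of any $F\in\cW_U$ along the center lie in (\ref{interval}). Since
$\wt_\lambda(D)\ne0$, the end points of (\ref{interval}) are irrational.
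So both restriction functors are fully faithful by (W1).

We now apply (W2) to $T'$, with the character $D^{-1}$ and
$\delta=\epsilon D$. In standard coordinates, the non-zero weights of $T'$
are the $\pm x_j$ and some differences $x_j-x_{j'}$. So the normals to the
hyperplanes spanned by weights, which include the normals to the facets of
$\nabla$, are multiples of non-zero vectors with entries in $\{0,1\}$. They
pair non-trivially with $D$. This gives both genericity conditions. The
bundles associated with representations with weights in $\delta+\nabla$
belong to $\cW_U$. By the description of $T^-$, it is the preimage of the
semistable locus $T'^-\subset T'$. Hence
\[
M_{t-}\times_{M_t}U\to[T'^-/G]
\]
is an affine morphism, and these bundles split-generate
$D^b(M_{t-}\times_{M_t}U)$. As $\cW_U$ is idempotent complete, its
restriction functor to this category is essentially surjective.
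\end{proof}

\subsection{Ample classes}
Let $\pi$ be the projection from $C\times M_t$ to $M_t$. For
$s\in\mathbb R$, we define the divisor class
\[
L_s=-3c_1(\dR\pi_*\cE)+h\,c_1(\cE_x)+sD.
\]
It does not depend on the choice of the universal system, and it is
compatible with the birational maps between the $M_t$.

\begin{lem}\label{lem:ample}
Suppose that $t$ is not a wall. Then $-K_{M_t}=L_h$, and $L_t$ is ample on
$M_t$. Moreover, for $s\in\{h,h+1\}$, the class $L_s$ on $M_{s\pm}$ is the
pull-back of an ample $\mathbb Q$-divisor class on $M_s$.
\end{lem}

\begin{proof}
Write $u=c_1(\cE_x)$, $y=c_1(\dR\pi_*\cE)$ and $z=c_1(\cV)$. The relative
form of (\ref{euler}) shows that, up to trivial bundles, the class of the
tangent bundle of $M_t$ is
\[
-[\dR\pi_*\mathcal{E}nd(\cE)]-[\mathcal{E}nd(\cV)]
+[\cV^\vee\otimes\dR\pi_*\cE].
\]
Grothendieck--Riemann--Roch gives
$\pi_*\mathrm{ch}_2(\cE)=y+(g-1)u$, and so
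\[
c_1(\dR\pi_*\mathcal{E}nd(\cE))
=\pi_*\bigl(6\,\mathrm{ch}_2(\cE)-c_1(\cE)^2\bigr)=6y-2hu.
\]
Therefore $-K_{M_t}=-(6y-2hu)+(3y-hz)=L_h$.

Next we show that $L_t$ is nef. This is an elementary case of the
positivity lemma of~\cite{BM}. Let $\Gamma\to M_t$ be a morphism from a
smooth projective curve. For a sufficiently positive line bundle $H$ on
$\Gamma$, the pair
\[
A_H=\bigl(\mathrm{pr}_{C*}(\cE|_{C\times\Gamma}\otimes H),\
H^0(\Gamma,\cV\otimes H)\bigr)
\]
is a coherent system. Riemann--Roch on $\Gamma$ gives
$\theta_t(A_H)=-L_t\cdot\Gamma$. Evaluation at sufficiently many points of
$\Gamma$ embeds $A_H$ into a direct sum of $t$-semistable systems of type
$v$. So $\theta_t(A_H)\le0$.

The classes $L_0$ and $D$ are linearly independent. Indeed, on $M_{0+}$
the class $D$ is ample on the Grassmannian fibers, while $2L_0$ is the
pull-back of the anticanonical class of $SU_C(3,\Lambda)$. Now $L_{t'}$ is
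nef on $M_t$ for all $t'$ close to $t$, and the Picard number is two.
Hence $L_t$ is ample.

For the last claim, we may assume that $s$ is a wall. Let $\ell$ be a line
in a projective space contracted by $M_{s\pm}\to M_s$. The family over
$\ell$ is an extension of constant families with fibers $A_0$ and $B$,
twisted by line bundles on $\ell$. Since $\theta_s(A_0)=\theta_s(B)=0$, the
above formula gives $L_s\cdot\ell=0$. Both $L_s$ and the pull-back of an
ample class on $M_s$ are non-zero nef classes in the line $\ell^\perp$. So
they are positive multiples of each other.
\end{proof}

\subsection{Construction of the Fano host}
Let $M=M_{h+1/2}$. We have $M_{h-}=M_{h-1}$, $M_{h+}=M=M_{(h+1)-}$ and
$M_{(h+1)+}=M_{h+2}$. By Lemmas~\ref{lem:walls} and~\ref{lem:flip} and
by (\ref{ab}), there are standard flips
\begin{align*}
&M\dashrightarrow M_{h-1}&&\text{of type $(p_1,p_1)$ with center $Z_h$},\\
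&M\dashrightarrow M_{h+2}&&\text{of type $(p_2,p_2-1)$ with center $Z_{h+1}$},
\end{align*}
where $p_1,p_2\ge2$. Let $F_1,F_2\subset M$ be their exceptional loci. If
$h$ or $h+1$ is not a wall, then the corresponding $F_i$ is empty, and the
steps below which involve it are omitted.

Consider the $\PP^2$-bundle
\[
P=\PP(\cO_M^{\oplus2}\oplus D^{-1})\to M,
\]
with its disjoint subvarieties $\Sigma_1=\PP(\cO_M^{\oplus2})=M\times\PP^1$
and $\Sigma_2=\PP(D^{-1})=M$. Let $H$ be the hyperplane class of $\PP^1$.
The normal bundles of $\Sigma_1$ and $\Sigma_2$ are $D^{-1}\boxtimes\cO(H)$
and $D^{\oplus2}$. By Lemma~\ref{lem:ample},
\begin{equation}\label{restr}
-K_P|_{\Sigma_1}=L_{h-1}+3H,\qquad -K_P|_{\Sigma_2}=L_{h+2}.
\end{equation}
The subvarieties
\[
R_1=F_1\times\PP^1\subset\Sigma_1,\qquad R_2=F_2\subset\Sigma_2
\]
are projective bundles over $Z_h\times\PP^1$ and $Z_{h+1}$ respectively.
For both values of $i$, the fibers are $\PP^{p_i-1}$, and the normal bundle
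of $R_i$ in $P$ restricts to $\cO(-1)^{\oplus(p_i+1)}$ on them.

\begin{lem}\label{lem:Y}
There is a smooth projective variety $Y$ obtained from $P$ by standard
flips of type $(p_i,p_i+1)$ along $R_1$ and $R_2$.
\end{lem}

\begin{proof}
Let $\xi=c_1(\cO_P(1))$. The class $\xi+L_h$ is the tautological class
associated with $L_h^{\oplus2}\oplus L_{h+1}$, so it is semiample by
Lemma~\ref{lem:ample}. Let $\Sigma'$ be a member of the pencil in $|\xi|$
with base locus $\Sigma_2$. Since $\Sigma_1=\xi-D$, we have
\[
2(\xi+L_h)=2L_{h+1/2}+\Sigma_1+\Sigma'.
\]
As $L_{h+1/2}$ is ample on $M$ and $\xi$ is relatively ample, every curve
of degree zero for $\xi+L_h$ lies in $\Sigma_1\cup\Sigma_2$. The
restrictions of $\xi+L_h$ to $\Sigma_1$ and $\Sigma_2$ are $L_h+H$ and
$L_{h+1}$. So this class defines a projective contraction
$P\to\overline P$ whose non-trivial fibers are exactly the fibers
$\PP^{p_i-1}$ of the $R_i$.

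Let $\widetilde P$ be the blow-up of $P$ along $R_1\cup R_2$, with
exceptional divisor $\Delta$. The non-trivial fibers of
$\widetilde P\to\overline P$ are $\PP^{p_i-1}\times\PP^{p_i}$. On them
$-K_{\widetilde P}$ has bidegree $(p_i-1,p_i)$, and $-K_P-\Delta$ has
bidegree $(0,1)$. By the relative base point free theorem, $-K_P-\Delta$
defines a contraction $\widetilde P\to Y$ of the factors $\PP^{p_i-1}$,
with $Y$ projective. By~\cite{FN}, $Y$ is smooth and $\widetilde P\to Y$ is
a blow-up with smooth center.
\end{proof}

Comparing the two blow-ups, we see that
\begin{equation}\label{KY}
-K_Y=-K_P-\Delta\quad\text{on }\widetilde P.
\end{equation}

\begin{prop}\label{prop:fano}
The variety $Y$ is Fano, of dimension $3m-g-6$.
\end{prop}

\begin{proof}
The dimension is given by (\ref{dim}). Let $\CC^*$ act on $P$ by scaling
$D^{-1}$ with weight one. The action passes to $Y$. We first determine its
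fixed components.

The flipped locus $R_i'\subset Y$ is a projective bundle $\PP(N_i)$ over
the base of $R_i$. Here $N_1$ has weight $0$ with multiplicity $p_1$ and
weight $1$ with multiplicity one. The bundle $N_2$ has weight $0$ with
multiplicity $p_2-1$ and weight $-1$ with multiplicity two. The normal
bundle of $R_i'$ is the tensor product of $\cO_{\PP(N_i)}(-1)$ with a bundle
of rank $p_i$ and weight zero. The projectivizations of the weight zero
parts of the $N_i$ lie in the strict transforms of the $\Sigma_i$, which are
$M_{h-1}\times\PP^1$ and $M_{h+2}$. So the fixed locus consists of the
four pieces in the following table, where $w$ is the sum of the weights of
the tangent space.
\[
\begin{array}{c|c|c|c}
\text{fixed locus}&\text{non-zero tangent weights}&w&
\text{restriction of }-K_Y\\ \hline
Y_1=M_{h-1}\times\PP^1&1&1&L_{h-1}+3H\\
Y_2=Z_h\times\PP^1&1^{\oplus p_1},\ (-1)^{\oplus p_1}&0&L_h+2H\\
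Y_3=Z_{h+1}\times\PP^1&1^{\oplus(p_2-1)},\ (-1)^{\oplus p_2}&-1&L_{h+1}+H\\
Y_4=M_{h+2}&(-1)^{\oplus 2}&-2&L_{h+2}
\end{array}
\]
Let us check the last column. For $Y_1$ and $Y_4$ it follows from
(\ref{restr}), since these are isomorphic in codimension one to $\Sigma_1$
and $\Sigma_2$. The preimages of $Y_2$ and $Y_3$ in $\widetilde P$ are
$\PP(N_{\Sigma_i/P}|_{R_i})\cong F_i\times\PP^1$ for $i=1,2$. The divisor
$\Delta$ restricts on them to the tautological line subbundles, of classes
$H-D$ and $D-H$. So the two remaining entries follow from (\ref{restr}) and
(\ref{KY}). By Lemma~\ref{lem:ample}, $-K_Y$ is ample on every $Y_j$.

Next let $\Gamma$ be the closure of a non-trivial orbit, with limit at $0$
in $Y_j$ and limit at $\infty$ in $Y_{j'}$. We claim that $j<j'$. By the
table, $j\ne4$ and $j'\ne1$. The negative weight directions along $Y_2$ are
tangent to the fibers of $\PP(N_1)$. So if $j'=2$, then $\Gamma$ is a line in
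such a fiber and $j=1$. Similarly, the positive weight directions along
$Y_3$ are tangent to the fibers of $\PP(N_2)$, so $j=3$ implies $j'=4$. This
proves the claim. If $\nu$ is the order of the generic stabilizer of
$\Gamma$, we get
\[
-K_Y\cdot\Gamma=\frac{w(Y_j)-w(Y_{j'})}{\nu}>0.
\]

Let $H_Y$ be a linearized ample line bundle on $Y$. Then $H_Y\cdot\Gamma$
is also a difference of two weights on the fixed locus, divided by $\nu$.
So $(-K_Y\cdot\Gamma)/(H_Y\cdot\Gamma)$ takes only finitely many values on
orbit closures. Hence for some $c>0$, the class $-K_Y-cH_Y$ is non-negative
on all $\CC^*$-invariant curves. Every curve degenerates under the action
to an invariant effective cycle. So $-K_Y-cH_Y$ is nef, and $-K_Y$ is ample.
\end{proof}

\subsection{Embeddings of derived categories}

\begin{thm}\label{thm:final}
Let $r\in\{1,2\}$ and suppose that $G^r_d(C)\ne\emptyset$. If $m>3d$ and
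$m-d$ is odd, then there is a fully faithful functor
\[
D^b(G^r_d(C))\hookrightarrow D^b(Y).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:Y} and (\ref{standard}), the categories $D^b(P)$ and
$D^b(Z_h\times\PP^1)$ embed into $D^b(Y)$. Hence so do $D^b(M)$ and
$D^b(Z_h)$. By Proposition~\ref{prop:window}, so does $D^b(M_t)$ for every
$t<h$ which is not a wall. Now let $t<h$ be a wall to which the second part
of Lemma~\ref{lem:flip} applies. Then $a>b$ by (\ref{ab}), so
(\ref{standard}) embeds $D^b(Z_t)$ into $D^b(M_{t+})$. We conclude that
\begin{equation}\label{center}
D^b(Z_t)\hookrightarrow D^b(Y)
\end{equation}
for every such wall, and for $t=h$.

Suppose that $r=2$, and put $t=(m-3d)/2$. Then $0<t<h$ and $t$ is not an
integer. So only case (3) of Lemma~\ref{lem:walls} occurs, with $e=d$, and
the bundle $B$ is stable since $m-d$ is odd. The map $(A_0,B)\mapsto A_0$ is
a morphism
\[
f\colon Z_t\to G^2_d(C).
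\]
Its fiber over $(L,V)$ is the smooth Fano variety
$SU_C(2,\Lambda\otimes L^{-1})$.

Suppose that $r=1$ and $d\ge g-1$, and put $t=m-3d$. Then $0<t\le h$, and
only case (1) occurs, with $e=d$. (An integer $t$ in case (3) is congruent
to $2$ modulo $3$.) We again have a morphism $f\colon Z_t\to G^1_d(C)$. Its
fiber over $(L,V)$ is the moduli space of $\alpha$-stable systems of type
$(2,m-d,1)$ with determinant $\Lambda\otimes L^{-1}$, where $\alpha=t/3$.
We have $0<\alpha<m-d$, and there are no strictly semistable systems by
Lemma~\ref{lem:walls}. By~\cite[Sections~1--3]{Th1}, this fiber is a smooth
projective rational variety of dimension $m-d+g-2$.

In both cases $f$ is a surjective morphism of smooth projective schemes
with connected fibers of constant dimension, so it is flat. Each fiber has
$H^*(\cO)=\CC$. Thus $\dR f_*\cO_{Z_t}=\cO$, and $f^*$ is fully faithful.
Composing with (\ref{center}) proves the theorem in these cases.

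Finally, suppose that $r=1$ and $d<g-1$. Put $d'=2g-2-d$, so that
$m\ge9g>3d'$. The argument for $r=1$ did not use the parity of $m$, so it
embeds $D^b(G^1_{d'}(C))$ into $D^b(Y)$. We compose this embedding with
(\ref{quot}).
\end{proof}

\end{document}
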